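\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dint}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\DTW}{DTW}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{Warping and convolving random walks in subquadratic time}
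\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dynamic time warping and $(\max,+)$-convolution on inputs with
independent increments. For two independent simple random walks of length
$n$, we show that the warping distance can be computed exactly in expected
time $O(n^{3/2})$ for the absolute cost, where a truly subquadratic
worst-case algorithm would refute the strong exponential time hypothesis,
and in expected time $O(n^{19/10}\log^3n)$ for the squared cost. We also
show that a random walk with bounded steps and arbitrary time-dependent
drift can be convolved with an arbitrary sequence in near-linear expected
time, and that the same holds for finding its largest increment over every
window length. In particular, the jumbled index of any binary word whose
letters have been independently flipped with probability $\varepsilon$ can
be built in expected time $O(\varepsilon^{-1}n\log^2n)$. This determines the
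average-case and smoothed complexity of binary jumbled indexing up to
logarithmic factors; the best previous exponent was $3/2$. The algorithms
are deterministic, and only their running times rely on the randomness of
the input.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dynamic time warping (DTW) is a way of comparing two time series in which
each series may be traversed at a variable speed. Let $x=(x_0,\dots,x_n)$
and $y=(y_0,\dots,y_n)$ be real sequences. A \emph{warping path} is a
sequence of cells $(i,j)$ leading from $(0,0)$ to $(n,n)$ by the steps
$(1,0)$, $(0,1)$ and $(1,1)$, which we call horizontal, vertical and
diagonal. For $p\in\{1,2\}$, one sets
\[
 \DTW_p(x,y)=\min_\pi\sum_{(i,j)\in\pi}|x_i-y_j|^p,
\]
the minimum being over all warping paths. This distance originated in speech
recognition \cite{SC78} and is now a standard tool in the analysis of time
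series. Dynamic programming computes it in time $O(n^2)$.

A second basic operation with an evident quadratic algorithm is the
$(\max,+)$-convolution of two sequences,
\begin{equation}\label{eq:conv}
 (a*x)_k=\max\{a_j+x_{k-j}:0\le j\le n,\ 0\le k-j\le n\},\qquad 0\le k\le2n.
\end{equation}
It is closely related to the problem of computing all the \emph{window
maxima}, or maximum consecutive subsums,
\begin{equation}\label{eq:window}
 W_k(x)=\max_{k\le j\le n}(x_j-x_{j-k}),\qquad 0\le k\le n.
\end{equation}
If $x_j$ counts the ones among the first $j$ letters of a binary word, then
the word has a factor of length $k$ with exactly $\ell$ ones if and only if
$-W_k(-x)\le\ell\le W_k(x)$, because the count changes by at most one as the
factor slides. These numbers form the \emph{jumbled index} of the word
\cite{CFL09,BCFL10}. How quickly the index can be built is a long-standing
question in string algorithms.

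The evidence that these problems are difficult comes from carefully
constructed inputs. The customary synthetic input for time series
algorithms, on the other hand, is a random walk (see for instance
\cite{R12}), and a random binary word also gives rise to one. Two questions
therefore present themselves. Can the warping distance of two independent
random walks be computed exactly in truly subquadratic time, meaning time
$O(n^{2-c})$ for some $c>0$? Can the jumbled index of a random word be built
in near-linear time?

In this work, we answer both questions affirmatively. For convolution,
window maxima and $\DTW_1$, we allow an adversary to prescribe the
distribution of each step of the walk, subject to a bound on its size and a
lower bound on its variance. These results thus hold in the smoothed sense
of \cite{ST04} as well as on average.

\subsection{Previous work}

Under the strong exponential time hypothesis, DTW has no truly subquadratic
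algorithm \cite{ABW15,BK15}; in \cite{BK15} this is shown for $\DTW_1$ on
bounded real sequences. Gold and Sharir \cite{GS18} improved the quadratic
bound by a subpolynomial factor. There are faster exact algorithms when the
distance is small \cite{Kus19} or the sequences consist of few constant runs
\cite{BGMW23}, but independent random walks have neither property. Solving a
coarse version of the problem and refining near its solution is the basis of
the FastDTW heuristic \cite{SC07}, which need not return the optimum. Coarse
lower bounds are used for exact pruning in \cite{SYF05}. We know of no
earlier exact algorithm with a proved truly subquadratic running time on
independent random walks.

For general inputs, \eqref{eq:conv} and \eqref{eq:window} are equivalent
under subquadratic reductions; see \cite{CMWW19}. Chan and Lewenstein
\cite{CL15} gave the first truly subquadratic construction of the binary
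jumbled index. Chi, Duan, Xie and Zhang \cite{CDXZ22} reduced the time to
$n^{3/2+o(1)}$, and deterministic algorithms are studied in \cite{JPSX26}.
To our knowledge, $3/2$ was the best exponent available even for uniformly
random words. Bussieck, Hassler, Woeginger and Zimmermann \cite{BHWZ94}
showed that two \emph{randomly permuted} sequences can be convolved in
expected time $O(n\log n)$. This does not cover a random walk, whose
increments may be exchangeable but whose values are not.

Two of our three algorithms are analysed by bounding the set of near-optimal
solutions. Ganguly and Hammond \cite{GH24} used the stability of optimal
values to place the optimiser of a perturbed last passage problem among the
near-optimisers of the original one. Bhatia \cite{Bha26} applied this
principle recursively, refining a cover of all the positions of an evolving
optimiser with a smaller tolerance at each scale. We use this recursive
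scheme in Sections~\ref{sec:conv} and~\ref{sec:squared}. Bounds on the
number of near-maximisers of Brownian motion appear in \cite{CHH23}, and are
applied to an optimisation algorithm in \cite{GVM18}. Near-optimal sets in
general random optimisation problems are studied in \cite{CR24}. The
estimates that we need concern walks with arbitrary drift and near-optimal
warping paths, and are proved below. Finally, passing through a block of a
dynamic programming table by a monotone matrix search, as we do in
Section~\ref{sec:absolute}, is a classical technique \cite{AKMSW87,CLZ03}.

\subsection{Noisy walks}

We call a sequence \emph{Lipschitz} if its consecutive terms differ by at
most one. For $\sigma\in(0,1]$, a \emph{$\sigma$-noisy walk} is a random
sequence $(x_0,\dots,x_n)$ such that $x_0$ is deterministic and the
increments $\xi_i=x_i-x_{i-1}$ are independent, with
\[
 |\xi_i|\le1,\qquad\Var\xi_i\ge\sigma^2,\qquad1\le i\le n.
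\]
The increments need not be centred or identically distributed. Simple random
walk is an example with $\sigma=1$. One obtains other examples by starting
from any sequence whose increments are at most $1/2$ in absolute value, and
adding a small independent perturbation to each increment.

Running times count arithmetic operations, comparisons and memory accesses.
When the input consists of integers with $O(\log n)$ bits, so do all the
numbers that are computed. We assume throughout that $n\ge8$.

\subsection{Main results}

Our first result concerns the version of DTW to which the lower bound of
\cite{BK15} applies.

\begin{theorem}[Warping with the absolute cost]\label{thm:absolute}
There is a deterministic algorithm which computes $\DTW_1(x,y)$ for all real
sequences $x,y$, with the following property. If $x$ is a $\sigma$-noisy
walk and $y$ is a Lipschitz sequence independent of $x$, its expected
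running time is
\[
 O\bigl(\sigma^{-1}n^{3/2}\log^2n\bigr).
\]
If, in addition, each of $x$ and $y$ has independent centred increments,
its expected running time is $O(\sigma^{-1}n^{3/2})$.
\end{theorem}

The proof uses an exact formula which is special to the absolute cost. For
the squared cost, which is also widely used, we argue differently.

\begin{theorem}[Warping with the squared cost]\label{thm:squared}
There is a deterministic algorithm which computes $\DTW_2(x,y)$ for all real
sequences $x,y$, with the following property. Let $x$ and $y$ be independent
random walks started at zero, each having i.i.d.\ centred increments with
positive variance and a finite exponential moment in a neighbourhood of
zero. Then the expected running time is
\[
 O\bigl(n^{19/10}\log^3n\bigr),
\]
with a constant depending on the two step distributions.
\end{theorem}

We do not claim that the exponents in these two theorems are optimal. The
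next bounds are optimal in $n$ up to the logarithms, since the output has
linear size.

\begin{theorem}[Window maxima and convolution]\label{thm:conv}
There are deterministic algorithms which, for every Lipschitz sequence $x$
and every real sequence $a$, compute $(W_k(x))_{0\le k\le n}$ and $a*x$. If
$x$ is a $\sigma$-noisy walk and $a$ is deterministic, their expected
running times are
\[
 O\bigl(\sigma^{-2}n\log^2n\bigr)\qquad\text{and}\qquad
 O\bigl(\sigma^{-2}n\log^3n\bigr),
\]
respectively, with absolute constants.
\end{theorem}

No regularity is required of $a$. Applying the first algorithm to the prefix
sums of a binary word and to their negatives gives the following.

\begin{corollary}[Binary jumbled indexing]\label{cor:jumbled}
Let $0<\varepsilon\le1/2$. Take any binary word of length $n$, and flip each
letter independently with probability $\varepsilon$. The jumbled index of
the resulting word can be built in expected time
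$O(\varepsilon^{-1}n\log^2n)$. In particular, expected time $O(n\log^2n)$
suffices for a uniformly random word.
\end{corollary}

\subsection{Near-maximisers of a noisy walk}

For a function $Z$ on a finite set and $h\ge0$, we say that $j$ is an
\emph{$h$-near-maximiser} if $Z(j)\ge\max Z-h$. A centred walk moves by $h$
in about $h^2$ steps, so one expects its $h$-near-maximisers to form a few
clusters of that width. The estimate behind Theorem~\ref{thm:conv} says
that, up to a logarithm, no choice of drift can make this set larger.

\begin{theorem}[Covering the near-maximisers]\label{thm:nearmax}
Let $x$ be a $\sigma$-noisy walk, continued to negative indices by
deterministic values. Let $h\ge1$ and $w=2048\,\sigma^{-2}h^2\log n$. Define
$Z$ on $\{0,\dots,n\}$ in either of the following ways.
\begin{enumerate}
\item[(a)] $Z(j)=x_j+a_j$, where the $a_j\in\RR\cup\{-\infty\}$ are
deterministic and not all $-\infty$.
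\item[(b)] $Z(j)=x_j-x_{j-k}$, where $k\ge2w$ is a deterministic integer.
\end{enumerate}
Then the $h$-near-maximisers of $Z$ can be covered by $\nu$ intervals, each
containing at most $w$ integers, where $\EE\nu$ is bounded by an absolute
constant.
\end{theorem}

\paragraph{\textbf{Outline of the paper.}}
Section~\ref{sec:prelim} records the standard tools that we use, and
Section~\ref{sec:outline} describes the arguments informally.
Theorems~\ref{thm:nearmax} and~\ref{thm:conv} are proved in
Sections~\ref{sec:nearmax} and~\ref{sec:conv}, and
Theorem~\ref{thm:absolute} in Section~\ref{sec:absolute}.
Section~\ref{sec:nearopt} bounds the area covered by near-optimal warping
paths, from which Section~\ref{sec:squared} deduces
Theorem~\ref{thm:squared}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We write $\dint ab=[a,b]\cap\ZZ$, $t_+=\max\{t,0\}$ and
$\osc_Ix=\max_Ix-\min_Ix$. The value of $C$ may differ between occurrences.
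It is absolute in Sections~\ref{sec:nearmax}--\ref{sec:absolute}, and may
depend on the step distributions elsewhere.

In time $O(n\log n)$ one can tabulate the prefix sums of a sequence, and its
extrema over all intervals whose length is a power of two. The sum, minimum
and maximum over any interval are then available in constant time. We assume
that this has been done for $x$ and $y$.

\subsection{Sums of independent variables}

If $S$ is a sum of independent variables with values in $[0,b]$, the
Chernoff bound gives
\begin{equation}\label{eq:chernoff}
 \PP(S\le\EE S/2)\le\exp\{-\EE S/(8b)\}.
\end{equation}
If $x$ is a $\sigma$-noisy walk, the Berry--Esseen theorem for independent
bounded summands gives
\begin{equation}\label{eq:anticonc}
 \sup_{t\in\RR}\PP(|x_i-t|\le L)\le\frac{C(L+1)}{\sigma\sqrt i},
 \qquad i\ge1,\quad L\ge0.
\end{equation}
We also use the following case of the Koml\'os--Major--Tusn\'ady theorem
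\cite{KMT76}. A walk $x$ as in Theorem~\ref{thm:squared}, with step variance
$\alpha^2$, can be coupled with a standard Brownian motion $B$ so that
\begin{equation}\label{eq:kmt}
 \PP\Bigl(\max_{0\le i\le n}|x_i-\alpha B(i)|>C\log n\Bigr)\le Cn^{-2}.
\end{equation}

\subsection{Regularity of a Gaussian walk}

\begin{lemma}[Increments and occupation counts]\label{lem:regular}
Let $\alpha>0$, $m\ge8$ and $X_i=\alpha B(i/m)$ for $0\le i\le m$. There is
$C_0=C_0(\alpha)\ge1$ such that, with probability at least $1-C_0m^{-2}$,
\begin{align}
 |X_i-X_{i'}|&\le C_0\sqrt{|i-i'|/m}\,\log m
   &&\text{for all }i,i',\label{eq:modulus}\\
 \#\{i:X_i\in I\}&\le C_0\,m|I|\log m
   &&\text{for all real intervals $I$ with }|I|\ge m^{-1/2}.
   \label{eq:occupation}
\end{align}
\end{lemma}

\begin{proof}
The Gaussian tail and a union bound give \eqref{eq:modulus}. When it holds,
the walk stays in a deterministic union of $O(m)$ consecutive intervals of
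length $m^{-1/2}$. Fix one of them. From any starting value, the expected
number of visits to it in $m$ steps is at most
$1+\sum_{j=1}^m(2\pi\alpha^2j)^{-1/2}\le k/2$, for an integer
$k\le C\sqrt m$. By Markov's inequality and the strong Markov property, the
probability of more than $\ell k$ visits is at most $2^{-\ell}$. Take
$\ell=\lceil3\log_2m\rceil$ and sum over the $O(m)$ intervals. An interval
$I$ as in \eqref{eq:occupation} meets at most $3|I|\sqrt m$ of them, so
\eqref{eq:occupation} follows after increasing $C_0$.
\end{proof}

\section{Outline of the proofs}\label{sec:outline}

\paragraph{\textbf{Following a moving maximiser.}}
Regard $k$ in \eqref{eq:conv} as a time parameter. Over $s$ units of time,
each value of the profile $j\mapsto a_j+x_{k-j}$ changes by at most $s$.
Every position taken by the maximiser during this period is therefore an
$O(s)$-near-maximiser of the initial profile. By Theorem~\ref{thm:nearmax},
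these positions occupy about $\sigma^{-2}s\log n$ blocks of length $s$.
There are $n/s$ such periods, so the number of relevant pairs of a period
and a block is about $\sigma^{-2}n\log n$, whatever the value of $s$. The
algorithm halves $s$ repeatedly and examines only the children of the pairs
it has kept.

\paragraph{\textbf{Turning a near-maximiser into a maximiser.}}
To prove Theorem~\ref{thm:nearmax}, we increase a few steps just before an
interval and decrease a few just after it. If the interval contained a
near-maximiser, the new profile has its maximum nearby. The modification is
spread so thinly that it increases probabilities of order at least $1/n$ by
at most a constant factor. The probabilities of containing the leftmost
maximiser sum to one, so those of containing a near-maximiser have a bounded
sum.

\paragraph{\textbf{The absolute cost.}}
On a rectangle where $x_i-y_j$ has constant sign, the cost of a cell is a
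function of $i$ plus a function of $j$. Optimal paths there have an explicit
form, and the rectangle can be processed in time nearly proportional to its
perimeter. Only rectangles on which the sign changes need to be subdivided.
Their number is controlled by \eqref{eq:anticonc}.

\paragraph{\textbf{The squared cost.}}
Here we discard cells that lie on no near-optimal coarse path, and must show
that few cells survive. A near-optimal path cannot take many horizontal and
many vertical steps within a short stretch, unless the stretch is cheap,
since it could then be shortened. Suppose that it takes few vertical steps.
The derivative of its cost with respect to a local perturbation of $x$ then
reveals the value of $x_i-y_j$ along the stretch. We show that the
near-optimal paths of this kind all have nearly the same derivative. Thus
the column $i$ nearly determines the \emph{value} $y_j$, and a random walk
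spends little time near any one value.

\section{Covering the near-maximisers of a noisy walk}\label{sec:nearmax}

\begin{proof}[Proof of Theorem~\ref{thm:nearmax}]
Put
\[
 q=\log n,\qquad V=1024h^2q,\qquad\lambda=\frac1{32hq},
\]
so that $\lambda V=32h$ and $\lambda^2V=1/q$. Since $\Var\xi_i\le1$, we can
split $\dint1n$ into consecutive intervals $J_1,\dots,J_R$ such that
$\sum_{i\in J_r}\Var\xi_i$ is at most $V+1$ for every $r$ and at least $V$
for $r<R$. Each of them has at most $(V+1)/\sigma^2\le w$ elements.

Let $A_r$ be the event that $J_r$ contains an $h$-near-maximiser. We always
include $\{0\}$, the first interval and the last two intervals in the cover.
It then suffices to bound $\sum_{r=2}^{R-2}\PP(A_r)$. Fix $r$ in this range,
and let $B_r$ be the event that the leftmost maximiser lies in
$J_{r-1}\cup J_r\cup J_{r+1}$. Note that $\sum_r\PP(B_r)\le3$.

\smallskip\noindent\textbf{Step 1. A monotone modification.}\quad
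Let $(\tilde\xi_i)$ be an independent copy of $(\xi_i)$. Given both
sequences, independently for each $i$, replace $\xi_i$ by $\tilde\xi_i$ with
probability
\[
 \lambda(\tilde\xi_i-\xi_i)_+\quad\text{if }i\in J_{r-1},\qquad
 \lambda(\xi_i-\tilde\xi_i)_+\quad\text{if }i\in J_{r+1},
\]
and leave the other increments unchanged. These probabilities are at most
$2\lambda<1$. Denote the resulting increments, walk and profile by $\xi'$,
$x'$ and $Z'$. For $i\in J_{r-1}$, the density of the law of $\xi_i'$ with
respect to that of $\xi_i$, at the point $t$, is
\[
 1-\lambda\EE(\tilde\xi_i-t)_++\lambda\EE(t-\xi_i)_+=1+\lambda(t-\EE\xi_i).
\]
The computation on $J_{r+1}$ is symmetric. Writing
$\bar\xi_i=\xi_i-\EE\xi_i$, the law of $x'$ therefore has density
\[
 \Lambda=\prod_{i\in J_{r-1}}(1+\lambda\bar\xi_i)
         \prod_{i\in J_{r+1}}(1-\lambda\bar\xi_i)
\]
with respect to that of $x$. We have $|q\lambda\bar\xi_i|\le1$, and
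$1+t\le e^t\le1+t+t^2$ for $|t|\le1$. Hence
\[
 \EE\Lambda^q\le\exp\{2(V+1)q^2\lambda^2\}\le e^{4q}.
\]
Let $B_r'$ be the event $B_r$ for the profile $Z'$. H\"older's inequality
gives
\begin{equation}\label{eq:holder}
 \PP(B_r')\le e^4\,\PP(B_r)^{1-1/q}\le e^5\bigl(\PP(B_r)+1/n\bigr).
\end{equation}
The last inequality follows from $n^{1/q}=e$, on considering separately the
cases $\PP(B_r)\ge1/n$ and $\PP(B_r)<1/n$.

\smallskip\noindent\textbf{Step 2. The size of the modification.}\quad
Set
\[
 U=\sum_{i\in J_{r-1}}(\xi_i'-\xi_i),\qquad
 U'=\sum_{i\in J_{r+1}}(\xi_i-\xi_i').
\]
Given $x$, all the summands are independent and take values in $[0,2]$.
Moreover,
\[
 \EE[U\mid x]=\lambda\sum_{i\in J_{r-1}}g_i(\xi_i),\qquad
 g_i(t)=\EE(\tilde\xi_i-t)_+^2\in[0,4],
\]
and $\EE g_i(\xi_i)=\Var\xi_i$. By \eqref{eq:chernoff}, we have
$\EE[U\mid x]\ge\lambda V/2=16h$ except with probability at most
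$e^{-V/32}\le1/n$. For such $x$, a second application of
\eqref{eq:chernoff} gives $\PP(U\le8h\mid x)\le e^{-1}<1/2$. The same bounds
hold for $U'$. Thus, outside an event determined by $x$ and of probability
at most $2/n$,
\begin{equation}\label{eq:lift}
 \PP(U>h,\ U'>h\mid x)\ge1/4.
\end{equation}

\smallskip\noindent\textbf{Step 3. The new maximiser.}\quad
The difference $\delta_j=x_j'-x_j$ equals $0$ to the left of $J_{r-1}$,
equals $U$ on $J_r$, and equals $U-U'$ to the right of $J_{r+1}$. It is at
least $\min\{0,U-U'\}$ everywhere. In case (a) we have
$Z'(j)-Z(j)=\delta_j$. In case (b) we have
$Z'(j)-Z(j)=\delta_j-\delta_{j-k}$, and $\delta_{j-k}=0$ for $j\in J_r$
because $k\ge2w$. In both cases,
\[
 Z'-Z=U\ \text{ on }J_r,\qquad
 Z'-Z\le U-\min\{U,U'\}\ \text{ outside }J_{r-1}\cup J_r\cup J_{r+1}.
\]
It follows that $A_r\cap\{U>h,\ U'>h\}\subseteq B_r'$. Together with
\eqref{eq:holder} and \eqref{eq:lift}, this yields
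\[
 \PP(A_r)\le2/n+4\PP(B_r')\le2/n+4e^5\bigl(\PP(B_r)+1/n\bigr).
\]
Since $R\le n$, the sum over $r$ is at most $2+16e^5$.
\end{proof}

\section{The multiscale convolution algorithm}\label{sec:conv}

\subsection{Row maxima by refinement}

Let $N$ be a power of two. In this section, a dyadic interval of length $s$
is a set $\dint{\ell s}{(\ell+1)s-1}\subseteq\dint0{N-1}$, where $s$ is a
power of two and $\ell$ is an integer. Consider the matrix
\[
 F(k,j)=a_j+z_{k-j},\qquad0\le k,j<N,
\]
where the $a_j\in\RR\cup\{-\infty\}$ are not all $-\infty$ and
$(z_t)_{|t|<N}$ is Lipschitz. For a dyadic interval $K$ of length $s$, let
$\beta(K)$ be the number of dyadic intervals of length $s$ that contain a
$4s$-near-maximiser of $F(\min K,\cdot)$.

\begin{lemma}[The cost of refinement]\label{lem:rowmax}
All the row maxima of $F$ can be computed in time $O(N+\sum_K\beta(K))$,
where the sum is over all dyadic intervals.
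\end{lemma}

\begin{proof}
First compute $\max_Ja$ for every dyadic interval $J$, in total time $O(N)$.
For dyadic intervals $K,J$ of the same length $s$, put
$\widehat F(K,J)=\max_Ja+z_{\min K-\min J}$. Since $z$ is Lipschitz,
\begin{equation}\label{eq:stability}
 \Bigl|\max_{j\in J}F(k,j)-\widehat F(K,J)\Bigr|\le s-1
 \qquad\text{for every }k\in K.
\end{equation}
We construct a list $\cL(K)$ of dyadic intervals of length $s$ for each $K$.
At the root $K=\dint0{N-1}$, put $\cL(K)=\{K\}$. For any other $K$, call the
two halves of each member of its parent's list \emph{candidates}. Keep in
$\cL(K)$ those candidates $J$ for which $\widehat F(K,J)$ is within $2(s-1)$
of its largest value over the candidates.

We claim that, for every $k\in K$, each maximiser of $F(k,\cdot)$ belongs to
a member of $\cL(K)$. By induction, it belongs to a candidate $J$. Writing
$f_k$ for the maximum of row $k$, \eqref{eq:stability} gives
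$\widehat F(K,J)\ge f_k-(s-1)$, whereas $\widehat F(K,J')\le f_k+(s-1)$ for
every $J'$. Hence $J$ is kept. At $s=1$ we have $\widehat F=F$, so the lists
give the row maxima.

The same inequalities show that each $J\in\cL(K)$ satisfies
$\widehat F(K,J)\ge f_k-3(s-1)$ for $k=\min K$. By \eqref{eq:stability}, $J$
contains a $4s$-near-maximiser of that row. Thus $|\cL(K)|\le\beta(K)$. Each
list is computed in time proportional to the length of its parent's list,
which proves the bound.
\end{proof}

\subsection{Window maxima and convolution}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Write $w_s$ for the value of $w$ in Theorem~\ref{thm:nearmax} when $h=4s$.
If $K$ has length $s$ and row $\min K$ is a profile to which that theorem
applies, then
\begin{equation}\label{eq:beta}
 \EE\beta(K)\le C(w_s/s+2)\le C\sigma^{-2}s\log n.
\end{equation}

\smallskip\noindent\textbf{Step 1. Window maxima.}\quad
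Continue $x$ by $x_{-t}=x_0+t$ and $x_{n+t}=x_n$ for $t\ge1$. For
$0\le j<k\le n$, the Lipschitz property gives
$x_j-x_{j-k}=x_j-x_0-(k-j)\le x_k-x_0$. Consequently,
\[
 W_k(x)=\max_{0\le j\le n}(x_j-x_{j-k}),\qquad0\le k\le n.
\]
Let $N$ be the least power of two exceeding $n$. Apply
Lemma~\ref{lem:rowmax} with $z_t=-x_{-t}$, with $a_j=x_j$ for $j\le n$, and
with $a_j=-\infty$ for $j>n$.

Fix $s$. If $\min K\ge2w_s$, then \eqref{eq:beta} holds by case (b) of
Theorem~\ref{thm:nearmax}. There are at most $2w_s/s+1$ other intervals $K$
of length $s$, and for them we use $\beta(K)\le N/s$. Therefore
\[
 \sum_{|K|=s}\EE\beta(K)
 \le\frac Ns\,C\sigma^{-2}s\log n+\Bigl(\frac{2w_s}s+1\Bigr)\frac Ns
 \le C\sigma^{-2}n\log n.
\]
Summing over the $O(\log n)$ values of $s$ proves the first bound.

\smallskip\noindent\textbf{Step 2. Convolution.}\quad
Partition the set
\[
 \Pi=\{(k,j)\in\ZZ^2:0\le j\le n,\ 0\le k-j\le n\}
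\]
into maximal dyadic squares. The parent of such a square meets both $\Pi$
and its complement, and is thus crossed by one of the four lines bounding
$\Pi$. It follows that there are $O(n/N)$ maximal squares of each side $N$,
and that successive subdivision finds all of them in time $O(n)$.

After translating the indices, Lemma~\ref{lem:rowmax} applies to the
restriction of $a_j+x_{k-j}$ to each square. Under the substitution $t=k-j$,
each of its rows is a profile of type (a) in Theorem~\ref{thm:nearmax}, with
the value $-\infty$ outside the square. By \eqref{eq:beta}, a square of side
$N$ takes expected time $O(\sigma^{-2}N\log^2n)$. We obtain $(a*x)_k$ as the
largest of the values returned for row $k$. Summing over the squares of each
side, and then over the $O(\log n)$ possible sides, gives
$O(\sigma^{-2}n\log^3n)$.
\end{proof}

\section{Warping with the absolute cost}\label{sec:absolute}

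\subsection{Rectangles of constant sign}

For cells $u\le v$ in the coordinatewise order, let $d(u,v)$ be the least
absolute cost of a path from $u$ to $v$, not counting the cell $u$. Put
$d(u,v)=\infty$ if $u\not\le v$. Let $D(v)=|x_0-y_0|+d((0,0),v)$, so that
$\DTW_1(x,y)=D(n,n)$.

Call a rectangle $R=I\times J$ of cells \emph{separated} if
$\min_Ix\ge\max_Jy$ or $\max_Ix\le\min_Jy$. This can be tested in constant
time. The second case reduces to the first on negating both sequences.

\begin{lemma}[An exact formula]\label{lem:formula}
Let $u=(i,j)\le v=(i',j')$. Put $\underline x=\min_{\dint i{i'}}x$,
$\overline y=\max_{\dint j{j'}}y$ and $e=(i'-i)-(j'-j)$. If
$\underline x\ge\overline y$, then
\[
 d(u,v)=\sum_{\ell=i+1}^{i'}x_\ell-\sum_{\ell=j+1}^{j'}y_\ell
        +(-e)_+\,\underline x-e_+\,\overline y.
\]
\end{lemma}

\begin{proof}
Consider a path from $u$ to $v$ with $H$ horizontal and $V$ vertical steps,
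so that $H-V=e$. Each cell $(\ell,\ell')$ on it costs $x_\ell-y_{\ell'}$.
Every new column and every new row is entered exactly once, which accounts
for the two sums in the formula. In addition, each vertical step contributes
the value of $x$ in its column, and each horizontal step contributes minus
the value of $y$ in its row. These further contributions total at least
\[
 V\underline x-H\overline y
 =(-e)_+\,\underline x-e_+\,\overline y
  +\min\{H,V\}(\underline x-\overline y),
\]
and the last term is nonnegative. If $e\ge0$, the asserted value is attained
by moving diagonally to a row where $y$ equals $\overline y$, taking $e$
horizontal steps, and continuing diagonally. The case $e<0$ is symmetric.
\end{proof}

For $R=\dint{i_0}{i_1}\times\dint{j_0}{j_1}$ with $i_0<i_1$ and $j_0<j_1$,
let $\partial^-R$ consist of its cells with $i=i_0$ or $j=j_0$, and let
$\partial^+R$ consist of those with $i=i_1$ or $j=j_1$.

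\begin{lemma}[Passing through a separated rectangle]\label{lem:block}
Suppose that $R$ is separated and has side lengths at most $s$. Given $D$ on
$\partial^-R$, one can compute $D$ on $\partial^+R$ in time $O(s\log(2s))$.
\end{lemma}

\begin{proof}
A path from the origin first meets $R$ in $\partial^-R$. Hence
\[
 D(v)=\min_{u\in\partial^-R}\{D(u)+d(u,v)\},\qquad v\in\partial^+R,
\]
and Lemma~\ref{lem:formula} evaluates each term in constant time. Order each
of $\partial^-R$ and $\partial^+R$ by the value of $i-j$, and let $u(v)$ be
the first minimiser for $v$.

The map $u(\cdot)$ is nondecreasing. Indeed, suppose that $v$ precedes $v'$
while $u(v')$ strictly precedes $u(v)$. The graph of permitted steps is
planar, so optimal paths from $u(v)$ to $v$ and from $u(v')$ to $v'$ share a
cell. Exchanging their portions after that cell preserves their total cost.
This shows that $u(v')$ is also a minimiser for $v$, a contradiction.

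We may therefore find $u(v)$ for the middle cell $v$ by a scan, and recurse
on the two halves of $\partial^+R$ with the corresponding parts of
$\partial^-R$. Each of the $O(\log(2s))$ levels of this recursion takes time
$O(s)$.
\end{proof}

\subsection{The number of subdivisions}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
Let $N$ be the least power of two with $N\ge n$. For a power of two
$s\le N$, an interval of scale $s$ is a set
$\dint{\ell s}{\min\{(\ell+1)s,n\}}$ with $0\le\ell s<n$. Neighbouring
intervals now share an endpoint. A rectangle of scale $s$ is a product of
two such intervals.

The values of $D$ on the two axes are prefix sums. Starting from
$\dint0n^2$, we process a rectangle $R$, for which $D$ is known on
$\partial^-R$, as follows. If $s=1$, use the usual dynamic programming step.
If $R$ is separated, use Lemma~\ref{lem:block}. Otherwise, process in
lexicographic order the at most four rectangles of scale $s/2$ that make up
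$R$. The input needed by each of them lies on $\partial^-R$ or has been
output by an earlier one. This computes $D(n,n)$. If $T_s$ denotes the
number of rectangles of scale $s$ that are not separated, the running time
is
\begin{equation}\label{eq:absolutetime}
 O\Bigl(n\log n+\sum_sT_s\,s\log(2s)\Bigr).
\end{equation}

Let $I\times J$ have scale $s$ and lower corner $(i_0,j_0)$. If it is not
separated, then
\[
 |x_{i_0}-y_{j_0}|\le\osc_Ix+\osc_Jy.
\]
The variable $x_{i_0}$ is independent of the pair $(\osc_Ix,y)$. For
$i_0>0$, \eqref{eq:anticonc} therefore bounds the probability of this event
by $C\kappa_s/(\sigma\sqrt{i_0})$, where $\kappa_s$ is any upper bound for
$1+\EE\osc_Ix+\EE\osc_Jy$. Summing over $i_0=\ell s$ and over $J$, and
bounding the probability by one when $i_0=0$, we obtain
\[
 \EE T_s\le\frac{Cn}s\Bigl(1+\frac{\kappa_s\sqrt n}{\sigma s}\Bigr).
\]
The expectation of \eqref{eq:absolutetime} is thus at most
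\[
 Cn\log^2n+C\sigma^{-1}n^{3/2}\sum_s\frac{\kappa_s\log(2s)}s.
\]
For Lipschitz sequences we may take $\kappa_s=3s$, and the sum is
$O(\log^2n)$. For independent centred increments, Doob's inequality permits
$\kappa_s=9\sqrt s$, and the sum over powers of two is bounded.
\end{proof}

\section{Near-optimal warping paths for the squared cost}\label{sec:nearopt}

In this section we work with rescaled Gaussian walks. Fix
$\alpha,\alpha'>0$, let $B,B'$ be independent standard Brownian motions, and
put $X_i=\alpha B(i/m)$ and $Y_j=\alpha'B'(j/m)$ for $0\le i,j\le m$. For a
warping path $\pi$ from $(0,0)$ to $(m,m)$, write
\[
 \cC(\pi)=\frac1m\sum_{(i,j)\in\pi}(X_i-Y_j)^2,\qquad\Phi=\min_\pi\cC(\pi).
\]
Call $\pi$ \emph{$\varepsilon$-optimal} if $\cC(\pi)\le\Phi+\varepsilon$,
and let $\cN_\varepsilon$ be the union of all such paths.

\begin{proposition}[The area covered by near-optimal paths]\label{prop:area}
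There is $C=C(\alpha,\alpha')$ such that, for all $m\ge8$ and
$\varepsilon\ge1/m$,
\[
 \EE|\cN_\varepsilon|\le Cm^2\varepsilon^{1/5}\log^2m.
\]
\end{proposition}

Set $b=\lceil m\varepsilon^{2/5}\rceil$ and $\tau=b/m$. Then
\begin{equation}\label{eq:tau}
 \varepsilon\le\tau^{5/2},\qquad1/m\le\tau\le2\varepsilon^{2/5}.
\end{equation}
We may assume that $\tau\le1/8$, since otherwise the proposition follows
from $|\cN_\varepsilon|\le(m+1)^2$. For integers $1\le r\le1/(2\tau)$,
define the tent function
\[
 h_r(i)=\Bigl(1-\frac{|i-(2r-1)b|}b\Bigr)_+,\qquad0\le i\le m.
\]
These functions have disjoint supports and vanish at zero, and
$\sum_ih_r(i)=b$. Replacing $X$ by $X+th_r$ changes $\cC(\pi)$ to
\begin{equation}\label{eq:expand}
 \cC(\pi)+2tG_r(\pi)+t^2Q_r(\pi),
\end{equation}
where
\[
 G_r(\pi)=\frac1m\sum_{(i,j)\in\pi}h_r(i)(X_i-Y_j),\qquad
 Q_r(\pi)=\frac1m\sum_{(i,j)\in\pi}h_r(i)^2.
\]
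Let $\Delta_r$ be the diameter of the set
\[
 \{G_r(\pi):\pi\text{ is $\varepsilon$-optimal and }Q_r(\pi)\le9\tau\},
\]
with $\Delta_r=0$ if this set is empty.

\subsection{Near-optimal paths have similar derivatives}

If two near-optimal paths respond differently to a perturbation, the optimal
value has a large second difference in that direction. The smoothness of the
Gaussian density makes this unlikely.

\begin{lemma}[The spread of the derivatives]\label{lem:derivative}
We have $\EE\sum_r\Delta_r\le C\sqrt{\tau\log m}$.
\end{lemma}

\begin{proof}
We display the dependence of $\Phi$ on $X$, and keep $Y$ fixed in all
perturbations. Let $\pi^*=\pi^*(X)$ be the first optimal path in some fixed
ordering of the paths, and put
\[
 S_r=2\Phi(X)-\Phi(X+\tau h_r)-\Phi(X-\tau h_r).
\]

\smallskip\noindent\textbf{Step 1. Reduction to second differences.}\quad
For any two paths $\pi,\pi'$ allowed in the definition of $\Delta_r$,
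\eqref{eq:expand} gives
\begin{align*}
 \Phi(X-\tau h_r)&\le\Phi(X)+\varepsilon-2\tau G_r(\pi)+9\tau^3,\\
 \Phi(X+\tau h_r)&\le\Phi(X)+\varepsilon+2\tau G_r(\pi')+9\tau^3.
\end{align*}
Adding these, we get $2\tau\Delta_r\le S_r+2\varepsilon+18\tau^3$ whenever
such paths exist. Using $\pi^*$ for both perturbations gives
$0\le S_r+2\tau^2Q_r(\pi^*)$. Hence, whether or not they exist,
\[
 2\tau\Delta_r\le S_r+2\varepsilon+18\tau^3+2\tau^2Q_r(\pi^*).
\]
A warping path has at most $3m$ cells, so $\sum_rQ_r(\pi^*)\le3$. Summing
over $r$ and using \eqref{eq:tau}, we find that
\begin{equation}\label{eq:deltasum}
 2\tau\sum_r\Delta_r\le\sum_rS_r+\tau^{3/2}+15\tau^2.
\end{equation}

\smallskip\noindent\textbf{Step 2. A Gaussian change of variables.}\quad
Put $R_r(X)=2\tau|G_r(\pi^*)|+\tau^2Q_r(\pi^*)$. By \eqref{eq:expand}, we
have $\Phi(X\pm\tau h_r)\le\Phi(X)+R_r(X)$ for every value of $X$. Therefore
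the function $\psi_r(X)=\Phi(X)-\Phi(X-\tau h_r)$ satisfies
\[
 |\psi_r(X)|\le R_r(X)+R_r(X-\tau h_r).
\]
Let $f$ be the density of $(X_1,\dots,X_m)$. Since
$S_r=\psi_r(X)-\psi_r(X+\tau h_r)$,
\begin{align*}
 \EE[S_r\mid Y]&=\int\psi_r(u)\bigl(f(u)-f(u-\tau h_r)\bigr)\,du\\
 &\le\int R_r(u)\bigl(|f(u)-f(u-\tau h_r)|+|f(u+\tau h_r)-f(u)|\bigr)\,du.
\end{align*}
The increments of $X$ are independent Gaussians of variance $\alpha^2/m$,
and $h_r$ has $2b$ nonzero increments, each equal to $\pm1/b$. Thus
\[
 \frac{f(X\mp\tau h_r)}{f(X)}=e^{\pm\theta N_r-\theta^2/2},\qquad
 \theta^2=\frac{\tau^2m}{\alpha^2}\cdot\frac2b=\frac{2\tau}{\alpha^2},
\]
where $N_r$ is a standard normal variable. With $N^*=\max_r|N_r|$, each of
these ratios differs from one by at most
\[
 \Xi=C\theta(1+N^*)e^{\theta N^*}.
\]
A union bound gives $\PP(N^*>\sqrt{2\log(1/\tau)}+t)\le e^{-t^2/2}$ for
$t\ge0$. As $\theta$ and $\theta\sqrt{\log(1/\tau)}$ are bounded, it follows
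that $(\EE\Xi^2)^{1/2}\le C\sqrt{\tau\log m}$. Since the tents have disjoint
supports,
\[
 \sum_rR_r(X)\le6\tau\bigl(\max_i|X_i|+\max_j|Y_j|\bigr)+3\tau^2,
\]
and the right-hand side has $L^2$ norm at most $C\tau$. The Cauchy--Schwarz
inequality now gives
\[
 \EE\sum_rS_r\le2\,\EE\Bigl[\Xi\sum_rR_r(X)\Bigr]\le C\tau^{3/2}\sqrt{\log m}.
\]
Substituting this into \eqref{eq:deltasum} proves the lemma.
\end{proof}

\subsection{From derivatives to level sets}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
Work on the event that Lemma~\ref{lem:regular} holds for both $X$ and $Y$,
with a common constant $C_0$. Its complement contributes $O(1)$ to
$\EE|\cN_\varepsilon|$. Put $\omega=6C_0\sqrt\tau\log m$. By
\eqref{eq:modulus}, each of $X$ and $Y$ changes by at most $\omega/2$
between indices at distance at most $8b$.

Let $(i,j)\in\cN_\varepsilon$ and write $d=X_i-Y_j$. Choose an
$\varepsilon$-optimal path $\pi$ through $(i,j)$. It has at least $m\ge8b$
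steps, so we may choose a stretch of exactly $8b$ consecutive steps that
contains $(i,j)$. For every cell $(i',j')$ in the bounding rectangle of the
stretch,
\begin{equation}\label{eq:nearlyconstant}
 |X_{i'}-Y_{j'}-d|\le\omega.
\end{equation}
We count the cells for which the horizontal displacement of the chosen
stretch is at least its vertical displacement. The remaining cells are
counted in the same way after exchanging $X$ and $Y$.

\smallskip\noindent\textbf{Step 1. Vertical steps are few or cheap.}\quad
Let $V$ be the number of vertical steps in the stretch. Its horizontal
displacement is $8b-V$. Since this is the larger displacement, the endpoints
of the stretch can be joined by a path with only $8b-V$ steps. Substituting
this path lowers $\cC(\pi)$ by at most $\varepsilon$. If $|d|\ge\omega$,
then \eqref{eq:nearlyconstant} gives
\[
 8b(|d|-\omega)^2\le(8b-V)(|d|+\omega)^2+m\varepsilon,
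\]
that is, $V(|d|+\omega)^2\le32b|d|\omega+m\varepsilon$. By \eqref{eq:tau},
we have $m\varepsilon\le b\tau^{3/2}\le b\omega^2$. Dividing by
$|d|+\omega$, we obtain
\begin{equation}\label{eq:fewvertical}
 V|d|\le33b\omega.
\end{equation}
This also holds if $|d|<\omega$, because $V\le8b$.

\smallskip\noindent\textbf{Step 2. The derivative determines $d$.}\quad
The two displacements sum to at least $8b$, so the horizontal one is at
least $4b$. The column range of the stretch therefore contains
$\dint{(2r-2)b}{2rb}$ for some $r$. Assign $(i,j)$ to one such $r$. Every
cell of $\pi$ in a column where $h_r>0$ belongs to the stretch, which has at
most $9b$ cells. In particular, $Q_r(\pi)\le9\tau$.

The number of cells of $\pi$ in a column is one more than the number of its
vertical steps there. Hence $\sum_{(i',j')\in\pi}h_r(i')$ lies between $b$
and $b+V$. By \eqref{eq:nearlyconstant} and \eqref{eq:fewvertical},
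\[
 |mG_r(\pi)-bd|\le9b\omega+V|d|\le42b\omega,
\]
or equivalently
\begin{equation}\label{eq:reveal}
 |G_r(\pi)/\tau-(X_i-Y_j)|\le42\omega.
\end{equation}

\smallskip\noindent\textbf{Step 3. Counting the cells.}\quad
If $(i,j)$ is assigned to $r$, then $|i-(2r-1)b|\le8b$. There are at most
$17b$ such columns, and their values $X_i$ lie in an interval of length
$\omega$. By \eqref{eq:reveal} and the definition of $\Delta_r$, the values
$Y_j$ of all the cells assigned to $r$ lie in a single interval of length
$\Delta_r/\tau+85\omega\ge m^{-1/2}$. By \eqref{eq:occupation}, the number
of assigned cells is at most
\[
 \sum_r17b\cdot C_0m(\Delta_r/\tau+85\omega)\log m
 \le Cm^2\Bigl(\sum_r\Delta_r+\omega\Bigr)\log m.
\]
Lemma~\ref{lem:derivative} bounds the expectation of the right-hand side by
$Cm^2\sqrt\tau\log^2m$. Since $\tau\le2\varepsilon^{2/5}$, the proposition
follows.
\end{proof}

\section{The multiscale warping algorithm}\label{sec:squared}

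\subsection{Coarse paths}

Let $s\le n$ be a power of two and put $m=\lfloor n/s\rfloor$. An
\emph{$s$-path} is a warping path from $(0,0)$ to $(m,m)$ with all
coordinates multiplied by $s$. Write $c(i,j)=(x_i-y_j)^2$, and give an
$s$-path $\gamma$ the cost $\cost_s(\gamma)=s\sum_{u\in\gamma}c(u)$. Thus
$\DTW_2(x,y)$ is the least cost of a $1$-path. Define
\begin{gather*}
 M=\max_i|x_i|+\max_j|y_j|,\qquad
 \omega_s=\max_{|i-i'|\le2s}|x_i-x_{i'}|+\max_{|j-j'|\le2s}|y_j-y_{j'}|,\\
 E_s=8nM\omega_s+2sM^2.
\end{gather*}
These quantities can be computed in time $O(n)$ for each $s$. For a cell
$u$, let $[u]_s$ be obtained by rounding both coordinates down to multiples
of $s$.

\begin{lemma}[Stability under coarsening]\label{lem:coarse}
Every $s$-path has cost at least $\DTW_2(x,y)-E_s$. Conversely, for every
warping path $\pi$ there is an $s$-path $\pi^{(s)}$ such that
\[
 \cost_s(\pi^{(s)})\le\cost_1(\pi)+E_s,\qquad
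 \pi^{(s)}\subseteq\{[u]_s:u\in\pi\},\qquad
 \pi\subseteq\pi^{(s)}+[0,2s)^2.
\]
One may take $\pi^{(1)}=\pi$.
\end{lemma}

\begin{proof}
If two cells differ by at most $2s$ in each coordinate, their values of $c$
differ by at most $2M\omega_s$.

Given an $s$-path $\gamma$, replace each step by $s$ unit steps in the same
direction, and finish with $n-sm<s$ diagonal steps. In the resulting warping
path, each cell of $\gamma$ begins a group of at most $s$ cells. Since
$\gamma$ has at most $3n/s$ cells, the new path costs at most
$\cost_s(\gamma)+6nM\omega_s$. This proves the first assert.

For the converse, write $\pi=(u_0,\dots,u_T)$, where $T\le2n$, and put
$u_t=u_T$ for $t>T$. Consider the cells $v_\ell=[u_{\ell s}]_s$ for
$0\le\ell\le\lceil T/s\rceil$. From one of them to the next, each coordinate
increases by $0$ or $s$. Deleting repetitions therefore gives an $s$-path
$\pi^{(s)}$. For $\ell s\le t<(\ell+1)s$ we have
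$u_t\in v_\ell+[0,2s)^2$, which proves the last inclusion. There are at most
$T+2s\le4n$ such indices $t$ in total, and at most $2s$ of them exceed $T$.
Hence
\[
 \cost_s(\pi^{(s)})\le s\sum_\ell c(v_\ell)
 \le\sum_t\bigl(c(u_t)+2M\omega_s\bigr)
 \le\cost_1(\pi)+2sM^2+8nM\omega_s.\qedhere
\]
\end{proof}

\subsection{The refinement and its running time}

\begin{proof}[Proof of Theorem~\ref{thm:squared}]
The algorithm treats the powers of two $s\le n$ in decreasing order. It
maintains a set $\cA_s$ of active cells in the grid
$(s\ZZ)^2\cap[0,n]^2$. At the largest scale, all four cells of the grid are
active.

At scale $s$, forward and backward dynamic programming inside $\cA_s$ gives,
for each active cell, the least cost of an $s$-path that stays in $\cA_s$
and passes through that cell. Let $\mu_s$ be the smallest of these costs,
and let $\cK_s$ be the set of cells whose cost is at most $\mu_s+2E_s$. If
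$s=1$, output $\mu_1$. Otherwise, let $\cA_{s/2}$ consist of the cells of
the next grid that lie in $\cK_s+[0,2s)^2$. Then
$|\cA_{s/2}|\le16|\cK_s|$. The active cells can be ordered by radix sort,
and their active neighbours found by merging consecutive columns. The
running time is therefore
\begin{equation}\label{eq:squaredtime}
 O\Bigl(n\log n+\sum_s|\cK_s|\Bigr).
\end{equation}

\smallskip\noindent\textbf{Step 1. Correctness.}\quad
Fix an optimal warping path $\pi$. We show by induction that
$\pi^{(s)}\subseteq\cA_s$. If this holds at scale $s$, then
Lemma~\ref{lem:coarse} gives
\begin{equation}\label{eq:sandwich}
 \DTW_2(x,y)-E_s\le\mu_s\le\cost_s(\pi^{(s)})\le\DTW_2(x,y)+E_s.
\end{equation}
Thus $\pi^{(s)}\subseteq\cK_s$, and so $\pi\subseteq\cK_s+[0,2s)^2$.
Rounding a cell down to the next grid does not move it out of a square
$v+[0,2s)^2$ with $v\in(s\ZZ)^2$. Hence $\pi^{(s/2)}\subseteq\cA_{s/2}$. At
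the last scale we have $\pi\subseteq\cA_1$, so the output is correct.

By \eqref{eq:sandwich} and the first assertion of Lemma~\ref{lem:coarse},
every cell of $\cK_s$ lies on an $s$-path whose cost is within $4E_s$ of the
minimum over \emph{all} $s$-paths. This property does not refer to the
active sets, so we need not condition on the earlier choices of the
algorithm.

\smallskip\noindent\textbf{Step 2. The number of retained cells.}\quad
Let $\alpha^2$ and $\alpha'^2$ be the step variances. Couple $x$ and $y$
with independent Brownian motions $B$ and $B'$ as in \eqref{eq:kmt}.
Together with \eqref{eq:modulus}, this shows that, outside an event of
probability $O(n^{-2})$, both coupling errors are at most $C\log n$ and
\[
 M\le C\sqrt n\log n,\qquad
 \omega_s\le C\sqrt s\log n\quad\text{for all }s.
\]
The exceptional event contributes $O(1)$ to each $\EE|\cK_s|$. Outside it,
$E_s\le Cn^{3/2}s^{1/2}\log^2n$, and replacing $x,y$ by
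$\alpha B,\alpha'B'$ changes the cost of every $s$-path by at most
$Cn^{3/2}\log^2n$.

Put $X_i=\alpha B(is)/\sqrt{ms}$ and $Y_j=\alpha'B'(js)/\sqrt{ms}$. These
walks have the law considered in Section~\ref{sec:nearopt}. The Brownian
cost of an $s$-path is $(ms)^2$ times the corresponding value of $\cC$, and
$ms\ge n/2$. By Step 1, the cells of $\cK_s$, divided by $s$, thus belong to
$\cN_\varepsilon$ for the deterministic value
\[
 \varepsilon=C\sqrt{s/n}\,\log^2n\ge1/m.
\]
Proposition~\ref{prop:area}, or the trivial bound when $m<8$, gives
\[
 \EE|\cK_s|\le C(n/s)^2(s/n)^{1/10}\log^{12/5}n
 \le C(n/s)^{19/10}\log^3n.
\]
Summing over the powers of two in \eqref{eq:squaredtime} completes the
proof.
\end{proof}

\section{Further questions}

Theorems~\ref{thm:absolute} and~\ref{thm:squared} show that random walks can
be warped in truly subquadratic time, but they do not identify the best
exponent.

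\begin{question}[Near-linear warping]
Can $\DTW_1$ and $\DTW_2$ of two independent simple random walks be computed
exactly in expected time $n^{1+o(1)}$?
\end{question}

The algorithm of Section~\ref{sec:absolute} visits every place where
$x_i-y_j$ changes sign, however far it is from an optimal path. That of
Section~\ref{sec:squared} tests each cell against an error accumulated along
an entire path. An improvement in either direction would require more
information about near-optimal paths than Proposition~\ref{prop:area}
provides.

Our bounds for warping also use the fact that the values of a walk are
spread over a range much larger than its steps. They give nothing for
sequences whose terms, rather than increments, are independent.

\begin{question}[Independent terms]
Can the warping distance of two independent i.i.d.\ Gaussian sequences, or
the edit distance of two independent uniform binary words, be computed
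exactly in truly subquadratic expected time?
\end{question}

\end{document}
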